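# Random walks in cones: a necessary and sufficient moment condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exit time $\tau_x$ of a centred random walk from a cone with exponent $p$, assuming only a finite variance. For convex cones and for smooth starlike cones we show that $\mathbf P(\tau_x>n)$, multiplied by an explicit regularly varying sequence, always converges to a harmonic function, which may be infinite. In smooth cones we give an integral test on the increments that is necessary and sufficient for finiteness. For instance, if $2<p\le3$ and $\mathbf E|X|^2\log(1+|X|)<\infty$, then the asymptotics of Denisov and Wachtel hold if and only if $\mathbf Eu(X)<\infty$, where $u$ is the Brownian harmonic function. We also show that in cones with sharp edges, such as orthants of dimension at least four, no moment condition is both necessary and sufficient.

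## 1. Introduction, main results and discussion

### 1.1. Motivation

Denisov and Wachtel [5, Theorem 1] proved that the exit time of a centred random walk from a cone satisfies

$$\mathbf P(\tau_x>n)\sim\varkappa V(x)n^{-p/2},\tag{1}$$

with $V$ harmonic for the killed walk. They required a moment of order $p$ if $p>2$, and of order $2+\varepsilon$ otherwise. The theorem has since been extended in several ways.

- In [6] it was proved, under the same moment assumption, for all convex cones and all starlike $C^2$ cones.
- In [7] the moment of order $2+\varepsilon$ was replaced by $\mathbf E|X|^2\log(1+|X|)$, for sufficiently smooth cones with $p\ge1$. Examples with $p=2$ show there that the logarithm cannot simply be dropped, and one of them exhibits a slowly varying correction.
- Denisov and Zhang [8] extended the results of [7] to Markov chains.

All these results assume $\mathbf E|X|^p<\infty$. This assumption cannot be replaced by a moment of lower order [5]. It is nevertheless not necessary, as is seen from walks with independent coordinates in Weyl chambers [3, 4, 11]. Our purpose is to remove it and to find the condition that takes its place.

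### 1.2. Notation and assumptions

Let $S(n)=X(1)+\dots+X(n)$ be a random walk in $\mathbb R^d$, $d\ge2$, whose increments are independent copies of $X$. We always assume
$$\mathbf EX=0,\qquad \mathbf EXX^{\mathsf T}=I.$$
Let $K\ne\mathbb R^d$ be an open cone. We always assume that $K$ is *starlike*: for some unit vector $x_0\in K$ one has $x_0+K\subset K$ and $\operatorname{dist}(x_0+K,\partial K)>0$. Convex cones are starlike [5, Remark 15]. We call $K$ *smooth* if $\partial K\setminus\{0\}$ is $C^{1,\alpha}$ for some $\alpha\in(0,1)$. In particular, planar wedges of angle less than $2\pi$ are smooth. Put
$$\tau_x=\inf\{n\ge1:x+S(n)\notin K\},\qquad\delta(x)=\operatorname{dist}(x,K^c).$$
As in [5], $K_+$ is the set of $x\in K$ for which there is $\gamma>0$ such that, for every $R$, the walk started at $x$ reaches $\{y:|y|\ge R,\ \delta(y)\ge\gamma|y|\}$ before $\tau_x$ with positive probability.

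Functions on $K$ are extended by zero outside $K$. Let $u$ be the positive harmonic function in $K$ that vanishes on $\partial K$, with $u(x_0)=1$. It is homogeneous of some degree $p>0$, the *exponent* of $K$. Set
$$\lambda(dz)=\frac{u(z)e^{-|z|^2/2}\,dz}{\int_Ku^2(y)e^{-|y|^2/2}\,dy},\qquad\varkappa=\lambda(K).$$
We write $\lambda(f)=\int f\,d\lambda$, so that $\lambda(u)=1$.

For a positive definite matrix $Q$, let $p(Q)$ be the exponent of the cone $Q^{-1/2}K$. Put $Q(r)=\mathbf E[XX^{\mathsf T};|X|\le r]$, fix $r_0\ge1$ with $\|Q(r_0)-I\|\le1/2$, and define
$$\ell(r)=\exp\left\{\int_{r_0}^{r\vee r_0}\bigl(p(Q(t))-p\bigr)\frac{dt}t\right\},\qquad\Phi(r)=r^p\ell(r).$$
The function $\Phi$ is increasing. Lemma 9 gives $|p(Q(t))-p|\le C\mathbf E[|X|^2;|X|>t]$. Hence $\ell$ is slowly varying, and it has a limit $\ell_\infty\in(0,\infty)$ under the condition

$$\mathbf E|X|^2\log(1+|X|)<\infty.\tag{M}$$

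We assume (M) only where this is stated.

### 1.3. Tail distribution of $\tau_x$ and the moment criterion

**Theorem 1.** *Let $K$ be convex or smooth. There is a function $V:K\to[0,\infty]$ such that $V(x)=\mathbf E[V(x+X);\tau_x>1]$, $\{V>0\}=K_+$, and*
$$\lim_{n\to\infty}\Phi(\sqrt n)\,\mathbf P(\tau_x>n)=\varkappa V(x),\qquad x\in K.\tag{2}$$
*Either $V=\infty$ on all of $K_+$, or $V$ is finite on all of $K$. In the second case, for $x\in K_+$,*
$$\mathbf P\left(\frac{x+S(n)}{\sqrt n}\in\cdot\ \Big|\ \tau_x>n\right)\to\frac{\lambda}{\varkappa}\quad\text{weakly}.\tag{3}$$
*If (M) holds, then in both cases*
$$V(x)=\ell_\infty\lim_{n\to\infty}\mathbf E[u(x+S(n));\tau_x>n],\qquad x\in K_+.\tag{4}$$

Thus the $p$th moment matters only for the finiteness of $V$. We construct $V$ in every starlike cone. We decide its finiteness in smooth cones and, under (M), in all cones with the following property: for some $q\in(0,2)$,

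$$u(x+y)\le C\left(1+\frac{|y|}{\delta(x)}\right)^qu(x),\qquad x\in K,\ |y|\le|x|.\tag{B}$$

Condition (B) holds with $q=1$ whenever $u(x)\asymp|x|^{p-1}\delta(x)$. This covers smooth cones and the cones of [7, 8].

Put $U(y)=u(y)\ell(|y|)$ and, for a function $F\ge0$,
$$\mathcal I(F)=\int_1^\infty\frac r{\Phi(r)}\,\mathbf E\bigl[F(X+rx_0);|X|>r\bigr]\,dr.$$

**Theorem 2.** *Assume that $K$ is smooth, or that (B) and (M) hold. Then the conclusions of Theorem 1 hold, and*
$$V\text{ is finite}\iff\mathcal I(U)<\infty.$$

**Corollary 3.** *Let $K$ be smooth and assume (M). Then (1) holds on $K_+$ with some finite positive function $V$ if and only if*

- *$p\le2$; or*
- *$2<p\le3$ and $\mathbf Eu(X)<\infty$; or*
- *$p>3$ and*
$$\mathbf Eu(X)+\mathbf E\frac{|X|^{p-1}}{(1+\operatorname{dist}(X,K))^{p-3}}<\infty.$$

*In all other cases $n^{p/2}\mathbf P(\tau_x>n)\to\infty$ for every $x\in K_+$.*

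**Example 4.** In the positive quadrant, $u$ is proportional to $x_1x_2$ and $p(Q)=\pi/\arccos(-\varrho)$, where $\varrho$ is the correlation coefficient of $Q$. So $|p(Q(r))-2|\le C\mathbf E[|X_1X_2|;|X|>r]$. Also $u(X+rx_0)\le C(|X_1X_2|+r|X|)$ for $r<|X|$. By Theorem 2, (1) holds as soon as $\mathbf E|X_1X_2|\log(1+|X|)<\infty$. This includes both the walks satisfying (M) and all walks with independent coordinates.

When $V$ is infinite, we do not determine the order of $\mathbf P(\tau_x>n)$. This leaves one case of the pure power law (1) undecided, namely $V=\infty$ together with $\ell(r)\to\infty$, which cannot happen under (M). Outside that case, (2) shows that (1) holds if and only if $V$ is finite and $\ell$ has a finite positive limit.

### 1.4. Cones with edges

The next two theorems show that the geometric assumptions above are needed. Put $U_*(y)=\Phi(|y|)\mathbf 1_K(y)$.

**Theorem 5.** *Let $K$ be any starlike cone.*

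*(a) If $\mathcal I(U_*)<\infty$, then $V$ is finite and the conclusions of Theorem 1 hold. This is always so for $p<2$. Under (M) it is so for $p=2$, and for $p>2$ provided that*
$$\mathbf E\bigl[|X|^p(1+\operatorname{dist}(X,K))^{2-p}\bigr]<\infty.$$

*(b) The conclusions of Theorem 1 hold for all walks satisfying (M) if and only if $p\le2$ or $\inf_Ku/\delta^p>0$.*

**Theorem 6.** *Let $K$ be convex with $p>2$. Suppose that there are $z_0\in\partial K$ and $q>2$ such that $-z_0\notin\overline K$ and $u(z_0+tx_0)=O(t^q)$ as $t\downarrow0$. Then there are two centred laws with identity covariance, both satisfying (M), such that $V$ is finite for each of them and infinite for their average.*

Consequently, in such a cone there is no function $\Psi\ge0$ for which (1) is equivalent to $\mathbf E\Psi(X)<\infty$, even under (M). The orthant $(0,\infty)^d$ with $d\ge4$ is an example: take $z_0=(1,0,\dots,0)$ and $q=d-1$.

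### 1.5. Description of the method

We first kill the walk whenever a step is longer than its current distance from the vertex. For the resulting chain we construct a harmonic function $V_0$ under finite variance alone, using the truncated covariance on each dyadic scale. Since $V_0$ is subharmonic for the original walk, $V$ is obtained as an increasing limit.

We then prove a sharp lower bound for the law of the surviving walk. Because $\lambda(u)=1$, this bound accounts for the whole mass of the martingale associated with $V$, and the matching upper bound follows. Finiteness of $V$ is decided by summing over the long steps.

Correcting $u$ to obtain sub- and supermartingales, and shifting the cone into itself, are ideas from Varopoulos [12] and from [5, 6, 7]. Waiting until the walk is far from its starting point before comparing it with Brownian motion is the strategy of [5]. Denisov and Zhang [8] showed that the functional central limit theorem suffices for this comparison. The corrector of [7] is a Green potential. We use instead an explicit corrector that is available in every starlike cone.

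## 2. Preliminary estimates

Under $\mathbf P_x$ we write $Z_n=x+S(n)$ and $\tau=\tau_x$. Put $\Phi_j=\Phi(2^j)$. The constants $c,C$ may depend on $K$ and on the law of $X$.

### 2.1. The cone and the Brownian harmonic functions

Fix $c_0\in(0,1)$ smaller than $\operatorname{dist}(x_0+K,\partial K)$, and let
$$\Gamma=\{tx_0+w:t\ge0,\ |w|\le c_0t\}.$$
Then $K+\Gamma\subset K$, and $\delta(x+tx_0)\ge c_0t$ for $x\in K$, $t\geq0$. The height $h(y)=\sup\{t:y-tx_0\in K\}$ is $c_0^{-1}$-Lipschitz and satisfies
$$K=\{h>0\},\qquad h(y+tx_0)=h(y)+t,\qquad c_0|h(y)|\le\operatorname{dist}(y,\partial K)\le|h(y)|.$$
In particular, $K$ is the region above a Lipschitz graph.

Let $\mathcal Q$ be the set of symmetric matrices with $\|Q-I\|\le1/2$. Call $w$ *$Q$-harmonic* if $\operatorname{tr}(QD^2w)=0$. Let $u_Q$ be the positive $Q$-harmonic function in $K$ that vanishes on $\partial K$, with $u_Q(x_0)=1$. It is homogeneous of degree $p(Q)$.

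We use the following classical facts. The first two hold uniformly in $Q\in\mathcal Q$, with some $\theta\in(0,1)$. After a linear change of variables they are statements about harmonic functions in Lipschitz domains; see [10] or [2, Chapter 11].

**Interior and Carleson estimates.** For $k\le4$, $\xi\in\partial K$ and $|y-\xi|\le r$,
$$|D^ku_Q|\le Cu_Q\,\delta^{-k},\qquad u_Q(y)\le C(\delta(y)/r)^\theta u_Q(\xi+rx_0).\tag{5}$$
Together with Harnack's inequality, this gives $c\le p(Q)\le C$, and $u_Q\le C\delta^\theta$ on bounded sets.

**Boundary Harnack principle.** Let $w$ be bounded and $Q$-harmonic in $D=K\cap B(0,1)$, and let it vanish continuously on $\partial K\cap B(0,1)$. Write $\|w\|_D=\sup_D|w|$. There is a number $a_w$ with $|a_w|\le C\|w\|_D$ and
$$|w(x)/u_Q(x)-a_w|\le C\|w\|_D|x|^\theta,\qquad x\in K,\ |x|\le1/2.\tag{6}$$
If $w\ge0$, then also $w\ge c\,w(x_0/2)u_Q$ on this set.

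**Smooth cones.** Here $u\asymp|x|^{p-1}\delta$, and $\nabla u$ is $C^\alpha$ up to the boundary away from the vertex; see [13] and [9, Section 8.11]. Interior estimates and scaling then give
$$|D^2u(x)|\le C(\delta(x)/|x|)^\alpha\,u(x)\,\delta(x)^{-2}.\tag{7}$$

**Brownian motion.** Let $\tau^{\rm bm}_y$ be the exit time of $y+B(t)$ from $K$. By [1] (see also [5, Lemma 18]), $\mathbf P(\tau_y^{\rm bm}>t)\sim\varkappa u(y)t^{-p/2}$ as $t\to\infty$, and for $f\in C_c(K)$,
$$\frac{\mathbf E[f(y+B(t));\tau_y^{\rm bm}>t]}{u(y)}\to\lambda(f)\qquad\text{as }y\to0\text{ in }K,\ t\to1.\tag{8}$$
The first relation implies the monotonicity $u(y+z)\ge u(y)$ for $z\in\Gamma$.

### 2.2. Time spent near the boundary

**Lemma 7.** *Let $N_r=\#\{0\le n<\tau:\delta(Z_n)\le r\}$. For all $x\in K$ and $r\ge1$,*
$$\mathbf P_x(N_r>t)\le Ce^{-ct/r^2},\qquad\mathbf E_xN_r\le Cr^2.$$
*The same bounds hold, for all $r>0$, for the occupation time of a Brownian motion with covariance in $\mathcal Q$.*

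*Proof.* If $\delta(z)\le r$ and $|w+2rx_0/c_0|\le r$, then $h(z+w)\le0$. By the central limit theorem, for large $r$ the walk started at any such $z$ leaves $K$ within $\lceil r^2\rceil$ steps with probability at least $c$. Apply the strong Markov property at successive visits to $\{\delta\le r\}$ that are at least $\lceil r^2\rceil$ steps apart. Bounded $r$ follow by monotonicity. For Brownian motion, use scaling in place of the central limit theorem. ∎

**Lemma 8.** *Let $\xi\le\tau$ and $\sigma_0\le\sigma_1\le\cdots$ be stopping times such that $\delta(Z_n)\le2^j$ for $n<\sigma_j\wedge\xi$. If $\mathbf P_x(\sigma_j<\xi)\le C(x)/\Phi_j$ for all $j$, then*
$$\mathbf P_x(\sigma_j\wedge\xi>M4^j)\le C'(x)e^{-cM}/\Phi_j,\qquad M\ge1.$$

*Proof.* Put $\sigma_{-1}=0$. On the event in question there is $0\le i\le j$ with $\sigma_i\wedge\xi-\sigma_{i-1}\wedge\xi>M4^j2^{i-j-1}$. By Lemma 7, applied at time $\sigma_{i-1}$, this has probability at most $C'(x)\Phi_i^{-1}\exp(-cM2^{j-i})$. Sum over $i$, using $\Phi_j/\Phi_i\le C^{j-i}$. ∎

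### 2.3. Dependence on the covariance

**Lemma 9.** *For $Q,Q'\in\mathcal Q$,*
$$|p(Q)-p(Q')|+\sup_{|x|\le2}|u_Q(x)-u_{Q'}(x)|\le C\|Q-Q'\|.$$

*Proof.* We may assume that $\eta=\|Q-Q'\|$ is small. Let $w$ be $Q'$-harmonic in $D=K\cap B(0,1)$ with boundary values $u_Q$. By (5), $|\operatorname{tr}(Q'D^2u_Q)|\le C\eta\delta^{\theta-2}$ in $D$. Itô's formula and Lemma 7 give
$$\|w-u_Q\|_D\le C\eta\sum_{i\le0}2^{i\theta}\le C\eta.$$
For $\rho\le1/2$, the boundary Harnack principle yields
$$c\rho^{p(Q')}\le w(\rho x_0)\le\rho^{p(Q)}+C\eta.$$
Hence $\rho^{p(Q')}\le C\rho^{p(Q)}$ for $\eta\le\eta_0(\rho)$, with $C$ independent of $\rho$.

Let $m=\min_a\|u_Q-au_{Q'}\|_D$, and let $a$ attain the minimum. The maximum principle gives $\|w-au_{Q'}\|_D\le m$. Applying (6) to this difference, we find $a'$ such that
$$\|u_Q-a'u_{Q'}\|_{\rho D}\le C\eta+Cm\rho^{\theta+p(Q')}.$$
By homogeneity, the left side is at least $\rho^{p(Q)}m$. Thus $m\le C\eta\rho^{-p(Q)}+C\rho^\theta m$. Fixing $\rho$ small, we obtain $m\le C\eta$.

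Evaluation at $x_0$ gives $|a-1|\le C\eta$. Evaluation at $x_0/2$ then gives $|p(Q)-p(Q')|\le C\eta$. Homogeneity extends the bound on $u_Q-u_{Q'}$ to $|x|\le2$. ∎

## 3. Construction and positivity of $V$

In this section $K$ is any starlike cone.

### 3.1. The walk without long steps

Call the $n$th step *long* if $|X(n)|>|Z_{n-1}|$. Let $\zeta$ be the minimum of $\tau$ and the time of the first long step. For $x\in K$ put
$$P_0f(x)=\mathbf E[f(x+X);|X|\le|x|],\qquad Jf(x)=\mathbf E[f(x+X);|X|>|x|].$$
Then $P=P_0+J$ is the transition operator of the walk killed at $\tau$. Let $T_j=\min\{n\ge0:|Z_n|>2^j\}$. If $|Z_0|\le2^j$ and $T_j<\zeta$, then $|Z_{T_j}|\le2^{j+1}$.

For $2^j\ge r_0$ define $v_j(x)=u_{Q(2^j)}(2^{-j}x)$ and
$$\varepsilon_j=2^{-\theta j}+\mathbf E\left[|X|^2\min\left(\frac{|X|}{2^j},\frac{2^j}{|X|}\right)^\theta\right].$$
Since the variance is finite, $\sum_j\varepsilon_j<\infty$. Also $\varepsilon_{j+1}\le2\varepsilon_j$.

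**Lemma 10.** *For $y\in K$ with $|y|\le2^j$,*
$$\bigl|\mathbf E_y[v_j(Z_{T_j});T_j<\zeta]-v_j(y)\bigr|\le C\varepsilon_j.$$

*Proof.* Write $R=2^j$ and $v=v_j$. Fix $x\in K$ with $|x|\le R$, and put $\delta=\delta(x)$. The random variable
$$\Pi=v(x)+\nabla v(x)\cdot X+\tfrac12X^{\mathsf T}D^2v(x)X\,\mathbf 1\{|X|\le R\}$$
has mean $v(x)$, because $v$ is $Q(R)$-harmonic. By (5) and Taylor's formula,
$$\bigl|v(x+X)\mathbf 1\{|X|\le|x|\}-\Pi\bigr|\le C\Bigl(\frac\delta R\Bigr)^\theta\times\begin{cases}(|X|/\delta)^3,&|X|\le\delta/2,\\(|X|/\delta)^2,&\delta/2<|X|\le R,\\|X|/\delta,&|X|>R.\end{cases}$$
In the middle range we used $v(x+X)\le C(|X|/R)^\theta$. Consequently,
$$|P_0v(x)-v(x)|\le C\Bigl(\frac\delta R\Bigr)^\theta\delta^{-2}\,\mathbf E\Bigl[|X|^2\min\Bigl(\frac{|X|}\delta,1,\frac R{|X|}\Bigr)\Bigr].$$
For $\delta\le1$ we use instead $P_0v(x)+v(x)\le CR^{-\theta}$.

The difference in the lemma equals $\mathbf E_y\sum_{n<T_j\wedge\zeta}(P_0v-v)(Z_n)$. Split the sum according to the dyadic size of $\delta(Z_n)$. Lemma 7 bounds its absolute value by
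$$CR^{-\theta}+C\,\mathbf E\Bigl[|X|^2\sum_{i=1}^j\Bigl(\frac{2^i}R\Bigr)^\theta\min\Bigl(\frac{|X|}{2^i},1,\frac R{|X|}\Bigr)\Bigr]\le C\varepsilon_j.\qquad∎$$

**Lemma 11.** *For $x\in K$ and $j\ge0$,*
$$\mathbf P_x(T_j<\zeta)\le C\Phi(1+|x|)/\Phi_j.\tag{9}$$
*The limit*
$$V_0(x)=\lim_{j\to\infty}\ell(2^j)\,\mathbf E_x[u(Z_{T_j});T_j<\zeta]\tag{10}$$
*exists, is at most $C\Phi(1+|x|)$, and satisfies $P_0V_0=V_0$. For large $k$ and $2^{k-1}<|x|\le2^k$,*
$$|V_0(x)-U(x)|\le C\Phi_k\sum_{j\ge k}\varepsilon_j.\tag{11}$$

*Proof.* For large $j$ with $2^j\ge|x|$ put
$$A_j=\Phi_j\mathbf E_x[v_j(Z_{T_j});T_j<\zeta],\qquad H_j=\Phi_j\mathbf P_x(T_j<\zeta).$$
We have $\|Q(t)-Q(2^j)\|\le2\varepsilon_j$ for $2^j\le t\le2^{j+1}$. By Lemma 9 and the definition of $\Phi$,
$$|\Phi_{j+1}v_{j+1}(y)-\Phi_jv_j(y)|\le C\varepsilon_j\Phi_j,\qquad|y|\le2^{j+1}.$$
The strong Markov property and Lemma 10 therefore give
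$$|A_{j+1}-A_j|\le C\varepsilon_jH_j.\tag{12}$$

Next we show that, as $j\to\infty$, uniformly in $y\in K$ with $|y|\le2^{j+1}$,
$$\mathbf P_y(T_{j+3}<\tau)\le Cv_j(y)+o(1).\tag{13}$$
Fix a small $\varepsilon>0$ and a large $M$. By Donsker's theorem, for large $j$ we can couple $2^{-j}S(\lfloor4^jt\rfloor)$ and $B(t)$ so that, with probability at least $1-\varepsilon$, they differ by at most $c_0\varepsilon$ for $t\le M$. On this event $2^{-j}y+\varepsilon x_0+B(t)$ stays in $K$ as long as the walk does. By (6), this Brownian motion leaves $B(0,7)$ before leaving $K$ with probability at most $Cu(2^{-j}y+\varepsilon x_0)$. Using Lemma 7 for the times after $M4^j$, we obtain
$$\mathbf P_y(T_{j+3}<\tau)\le Cu(2^{-j}y+\varepsilon x_0)+\varepsilon+Ce^{-cM}.$$
The continuity of $u$ and Lemma 9 now give (13).

It follows that $H_{j+3}\le CA_j+H_j/2$ for $j\ge j_0$, where $j_0$ does not depend on $x$. Let $k\ge j_0$ be minimal with $2^k\ge|x|$, and put $A_j^*=\max(\Phi_k,A_k,\dots,A_j)$. The numbers $A_k,H_k,H_{k+1},H_{k+2}$ are at most $C\Phi_k$, so induction gives $H_j\le CA_j^*$. By (12), $A_{j+1}^*\le(1+C\varepsilon_j)A_j^*$. Hence $H_j\le C\Phi_k$ for $j\ge k$. This proves (9), which is trivial for $j<k$.

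By (12) again, $A_j$ has a limit $V_0(x)$, and Lemma 10 gives
$$|V_0(x)-\Phi_kv_k(x)|\le C\Phi_k\sum_{j\ge k}\varepsilon_j.$$
Since $\|Q(2^{k-1})-I\|\le C\sum_{j\ge k}\varepsilon_j$, Lemma 9 yields (10) and (11). Finally, as a function of the starting point, $A_j$ satisfies $P_0A_j(x)=A_j(x)$ for large $j$. Dominated convergence gives $P_0V_0=V_0$. ∎

By (11) and regular variation, for every fixed $M$,
$$\sup_{|z|\le MR}|V_0(z)-\ell(R)u(z)|=o(\Phi(R)),\qquad R\to\infty.\tag{14}$$

### 3.2. The function $V$ and a lower bound

Since $PV_0=V_0+JV_0$, we may define
$$V=\lim_{m\to\infty}P^mV_0=V_0+\sum_{n\ge0}P^nJV_0\in[0,\infty].\tag{15}$$
Monotone convergence gives $PV=V$. For $x\in K$ introduce the measures
$$\lambda_n^x(\cdot)=\Phi(\sqrt n)\,\mathbf P_x(Z_n/\sqrt n\in\cdot\,,\ \tau>n).$$

**Lemma 12.** *For every nonnegative $f\in C_c(K)$, $\ \liminf_n\lambda_n^x(f)\ge V(x)\lambda(f)$.*

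*Proof.* We may assume $\lambda(f)>0$. It suffices to show that, for every fixed $m$ and $x$,
$$\liminf_n\Phi(\sqrt n)\,\mathbf E_x[f(Z_{n-m}/\sqrt n);\tau>n-m]\ge V_0(x)\lambda(f).\tag{16}$$
Indeed, the Markov property at time $m$ and Fatou's lemma then give $\liminf_n\lambda_n^x(f)\ge P^mV_0(x)\lambda(f)$, and we let $m\to\infty$.

Fix a small $\varepsilon>0$. Uniformly in $y\in K$ with $|y|\le2\varepsilon\sqrt n$ and in $(1-2\varepsilon)n\le N\le n$,
$$\mathbf E_y[f(Z_N/\sqrt n);\tau>N]\ge(\lambda(f)-\omega(\varepsilon))\,u(y/\sqrt n)-o(1),\tag{17}$$
where $\omega(\varepsilon)\to0$ as $\varepsilon\to0$. To check this, take a subsequence along which $y/\sqrt n$ and $N/n$ converge. If the first limit lies on $\partial K$, the right side tends to zero. Otherwise use Donsker's theorem, the portmanteau theorem and (8).

Choose $j$ with $\varepsilon\sqrt n/2<2^j\le\varepsilon\sqrt n$, and apply (17) at time $T_j$ on the event $\{T_j<\zeta,\ T_j\le\varepsilon n\}$. By (9), the term $o(1)$ contributes nothing to (16). Since $\varepsilon n\ge4^j/\varepsilon$, (10) and Lemma 8 give
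$$\liminf_n\ell(\sqrt n)\,\mathbf E_x[u(Z_{T_j});T_j<\zeta,\ T_j\le\varepsilon n]\ge V_0(x)-C(x)e^{-c/\varepsilon}.$$
Letting $\varepsilon\to0$ proves (16). ∎

**Lemma 13.**

*(a) Suppose that $W\ge0$, $PW\le W$, and $W(ty)\ge(1-o(1))\Phi(t)u(y)$ as $t\to\infty$, locally uniformly in $y\in K$. Then $V\le W$.*

*(b) If $z+K\subset K$, then $V(x+z)\ge V(x)$ for $x\in K$.*

*(c) $\{V>0\}=K_+$. If $V$ is finite at one point of $K_+$, it is finite on $K$.*

*Proof.* (a) Let $f\in C_c(K)$ with $0\le f\le1$. Then $W(x)\ge P^nW(x)\ge(1-o(1))\lambda_n^x(uf)$. By Lemma 12, $W(x)\ge V(x)\lambda(uf)$. Let $f\uparrow1$ and recall that $\lambda(u)=1$.

(b) The restriction of $V(\cdot+z)$ to $K$ is superharmonic. It has the growth required in (a), by $V\ge V_0$ and (14).

(c) By (14), $V>0$ on $\{|y|\ge R,\ \delta(y)\ge\gamma|y|\}$ for $R\geq R(\gamma)$. Harmonicity then gives $V>0$ on $K_+$.

Conversely, let $V(x)>0$. By Lemma 12, for all large $n$ the surviving walk lies in $\sqrt nB(x_0,c_0/2)$ at time $n$ with positive probability. Thus $x\in K_+$. For any $y\in K$ this ball is eventually contained in $y+\Gamma$. By (b), $V(x)\ge c(x,y)V(y)$ with $c(x,y)>0$. ∎

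## 4. Estimates near the boundary

Fix $s\in(0,1)$, with $s\le\alpha$ if $K$ is smooth and $s\le2-q$ if (B) holds. Put $\psi(t)=\min(t,1/t)^s$.

**Lemma 14.** *Let $\nu$ be a finite measure on $(0,\infty)$, and put $\gamma(x)=\int\psi(r/\delta(x))\,\nu(dr)$. There is $g\in C^3(K)$ such that*
$$g\asymp\int\min(1,r/\delta)^s\nu(dr),\qquad|D^kg|\le C\gamma\delta^{-k}\ \ (1\le k\le3),\qquad\Delta(ug)\le-c\gamma u\delta^{-2}.$$
*The constants do not depend on $\nu$.*

*Proof.* Choose a basis $e_1,\dots,e_d$ of $\mathbb R^d$ in $B(x_0,c_0/2)$, and put $\rho_i=\partial_{e_i}u/u$. We first recall Caffarelli's argument (see [2, Chapter 11]) that $\rho_i\asymp1/\delta$.

The upper bound is in (5). Monotonicity along $\Gamma$ gives $\partial_{e_i}u\ge c_0|\nabla u|/2$. By (5), there is a fixed $\eta\in(0,1)$ such that $u(x-(1-\eta)h(x)x_0)\le u(x)/2$. Thus $\partial_{x_0}u\ge u(x)/(2h(x))$ somewhere on the segment joining these two points. Harnack's inequality for the nonnegative harmonic function $\partial_{x_0}u$ gives $|\nabla u(x)|\ge cu(x)/\delta(x)$, as required.

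Since $\nabla\rho_i=(D^2\log u)e_i$ and $\Delta\log u=-|\nabla u|^2/u^2$, we have
$$\sum_i|\nabla\rho_i|^2\ge c|D^2\log u|^2\ge c(\Delta\log u)^2\ge c\delta^{-4}.\tag{18}$$
Both $u$ and $u\rho_i$ are harmonic. Hence, for every smooth $F$,
$$\Delta\bigl(uF(\rho_i)\bigr)=uF''(\rho_i)|\nabla\rho_i|^2.\tag{19}$$

The function $\varphi(t)=t^s/(1+t^s)$ satisfies $|t^k\varphi^{(k)}(t)|\le C\psi(t)$ for $1\le k\le3$, and
$$t^2\varphi''(t)\le-s(1-s)\varphi(t)(1-\varphi(t))\le-c\psi(t).$$
Set $g=\sum_i\int\varphi(r\rho_i)\,\nu(dr)$. The first two claims follow from $\rho_i\asymp1/\delta$ and $|D^k\rho_i|\le C\delta^{-k-1}$. The third follows from (18) and (19). ∎

Let $K_L=Lx_0+K$. Denote by $\tau^L$ the exit time from $K_L$, and put $\zeta^L=\zeta\wedge\tau^L$.

**Lemma 15.** *Assume that $K$ is smooth or that (M) holds. There is $R_0$ such that*
$$V_0(y)\ge cU(y)\qquad\text{whenever }\delta(y)\ge R_0.\tag{20}$$
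*Suppose that (B) also holds. For $L\ge R_0/c_0$ and $y\in K_L$, let $T$ be the first time at which $|Z_n|\notin[|y|/2,2|y|]$. Then, with $C$ independent of $L$,*
$$\mathbf E_y[T\wedge\zeta^L]\le Cu(y)|y|^{2-p},\qquad\mathbf P_y(T<\zeta^L)\le Cu(y)|y|^{-p}.\tag{21}$$

*Proof.* **Step 1: one-step errors.** Put $P_1f(x)=\mathbf E[f(x+X);|X|\le\delta(x)/2]$ and
$$\beta(t)=\mathbf E[|X|^2\psi(|X|/t)],\qquad\beta_*(t)=\mathbf E[|X|^2;|X|>t/2].$$
Both functions tend to zero as $t\to\infty$. Write $\delta=\delta(x)$. If $|D^kf|\le M\delta^{-k}$ on $B(x,\delta/2)$ for $0\le k\le3$, then Taylor's formula gives
$$|P_1f(x)-f(x)-\tfrac12\Delta f(x)|\le CM\delta^{-2}\beta(\delta)+C\beta_*(\delta)|D^2f(x)|.\tag{22}$$

Let $\nu_0$ be the sum of the measure $\mathbf E[|X|^2;|X|\in dr]$ and a unit mass at $1$. Under (M), add to it the finite measure $\beta_*(r)\mathbf 1\{r\ge1\}\,dr/r$. Write $R=|y|$, and let $\nu$ be $\nu_0$ plus a mass $\eta\in(0,1)$ at $R$. We choose $\eta$ later, and assume $R$ so large that $\beta_*(\sqrt R)\le\eta$. Take $\gamma$ and $g$ from Lemma 14.

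Let $\Omega=K$ if (M) holds, and $\Omega=K\cap\{R/2\le|x|\le2R\}$ otherwise. On $\Omega\cap\{\delta\ge2\}$,
$$\beta(\delta)\le\gamma,\qquad\beta_*(\delta)|D^2u|\le C\gamma u\delta^{-2}.$$
The first bound is immediate. Under (M), the second follows from $\gamma\ge c\beta_*(\delta)$. In the smooth case it follows from (7), because $\beta_*(\delta)(\delta/R)^s$ is at most $C\delta^{-s}\le C\gamma$ for $\delta\le\sqrt R$, and at most $C\eta\psi(R/\delta)\le C\gamma$ for $\delta>\sqrt R$.

Apply (22) to $u$ and to $u\,(g-g(x))$. For the latter function we may take $M=C\gamma(x)u(x)$. Writing $\mathcal E=\gamma u\delta^{-2}$, we obtain constants $C_1,c_1,R_1$, independent of $\eta$ and $R$, such that
$$|P_1u-u|\le C_1\mathcal E,\qquad P_1(ug)\le gP_1u-c_1\mathcal E\qquad\text{on }\Omega\cap\{\delta\ge R_1\}.\tag{23}$$
Under (B) we also have, after increasing $C_1$,
$$(P_0-P_1)u\le Cu\,\mathbf E[(|X|/\delta)^q;|X|>\delta/2]\le C_1\mathcal E.\tag{24}$$

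**Step 2: barriers.** Fix $A\ge(4C_1+1)/c_1$ so large that $Ag\ge1$ on $\{\delta\le R_1\}$. This is possible, independently of $\eta$ and $R$, because of the unit mass in $\nu_0$. Then choose $\eta$ small and $R_0$ large, so that $\beta_*(\sqrt{R_0})\le\eta$ and $Ag\le1/2$ on $\{\delta\ge R_0\}$. Define
$$w_-=u\,(1-Ag)^+,\qquad w_+=u\min(2,1+Ag).$$
On $\Omega\cap\{Ag<1\}$, (23) gives
$$P_0w_-\ge P_1\bigl(u(1-Ag)\bigr)\ge w_-+(Ac_1-C_1)\mathcal E.$$
On the rest of $\Omega$ we have $w_-=0$. Hence $P_0w_-\ge w_-$ on $\Omega$. Under (M), optional stopping and (10) give $V_0(y)\ge\ell_\infty w_-(y)$, which proves (20) in that case.

Now assume (B), which holds in particular for smooth cones. On $\Omega\cap\{Ag<1\}$, by (23) and (24),
$$P_0w_+\le P_1\bigl(u(1+Ag)\bigr)+2(P_0-P_1)u\le w_+-\mathcal E.$$
Applying (B) with the increment $|x|x_0$ gives
$$u(x)\ge c|x|^{p-q}\delta(x)^q.\tag{25}$$
Since $s+q\le2$, for $R/2\le|x|\le2R$ we have $\mathcal E\ge c\eta(\delta/R)^sR^{p-q}\delta^{q-2}\ge cR^{p-2}$.

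**Step 3: optional stopping.** Let $\delta(y)\ge R_0$ and $\zeta'=\zeta\wedge\min\{n:Ag(Z_n)\ge1\}$. The inequality for $w_+$ yields $\mathbf E_y[T\wedge\zeta']\le Cu(y)R^{2-p}$. By Wald's identity,
$$\tfrac14R^2\,\mathbf P_y(T<\zeta')\le\mathbf E_y|S(T\wedge\zeta')|^2=d\,\mathbf E_y[T\wedge\zeta'].$$
So $\mathbf P_y(T<\zeta')\le Cu(y)R^{-p}$. As $\zeta^L\le\zeta'$, this proves (21).

The inequality for $w_-$ yields $\mathbf E_y[u(Z_T);T<\zeta']\ge u(y)/2$. By (14),
$$V_0(y)\ge\mathbf E_y[V_0(Z_T);T<\zeta']\ge\tfrac12\ell(R)u(y)-o(\Phi(R))\,\mathbf P_y(T<\zeta')\geq(\tfrac12-o(1))U(y).$$
After increasing $R_0$, we obtain (20) for smooth cones as well. ∎

## 5. Finiteness of $V$

Put $\Lambda_i=\{z\in K:2^i<|z|\le2^{i+1}\}$ for $i\geq0$, and $G_0f(y)=\mathbf E_y\sum_{n<\zeta}f(Z_n)$. Lemma 7 and (9) give
$$G_0\mathbf 1_{\Lambda_i}(y)\le C4^i\min\bigl(1,\Phi(1+|y|)/\Phi_i\bigr).\tag{26}$$

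### 5.1. Sufficiency

**Lemma 16.**

*(a) Under the assumptions of Theorem 2, $\mathcal I(U)<\infty$ implies that $V$ is finite.*

*(b) In any starlike cone, $\mathcal I(U_*)<\infty$ implies that $V$ is finite and that*
$$\mathbf P_x(T_j<\tau)\le C(x)/\Phi_j,\qquad j\ge0.\tag{27}$$

*Proof.* Let $F=U$ in case (a) and $F=U_*$ in case (b). For large $L$ put $G_Lf(y)=\mathbf E_y\sum_{n<\zeta^L}f(Z_n)$ and $J_Lf=J(f\mathbf 1_{K_L})$. With $C$ independent of $L$,
$$G_L\mathbf 1_{\Lambda_i}(y)\le CF(y)4^i/\Phi_i,\qquad y\in K_L.\tag{28}$$
In case (b) this is (26). In case (a), split the sum at the time $T$ of Lemma 15. The part before $T$ vanishes unless $2^i\asymp|y|$, and is then controlled by the first bound in (21). On $\{T<\zeta^L\}$ we have $|Z_T|\le4|y|$, so the remaining part is controlled by (26) and the second bound in (21).

Put $b_i=4^i\Phi_i^{-1}\sup_{\Lambda_i}JF$. We claim that $\sum_ib_i<\infty$. Let $r_i=2^{i+1}/c_0$, $r\in[r_i,2r_i]$ and $z\in\Lambda_i$. Then $rx_0-z\in\Gamma$. By monotonicity along $\Gamma$ and regular variation, $F(z+X)\le CF(X+rx_0)$ for $|X|>2r$. For $|X|\le2r$ we have $F(z+X)\le C\Phi_i$. Therefore
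$$b_i\le C\int_{r_i}^{2r_i}\frac r{\Phi(r)}\mathbf E[F(X+rx_0);|X|>r]\,dr+C4^i\mathbf P(|X|>2^i),$$
and the claim follows.

Only the shells with $2^{i+1}\ge c_0L$ meet $K_L$. By (28), we can thus fix $L$ so large that
$$G_LJ_LF\le F/2\quad\text{on }K_L.\tag{29}$$
Decomposing the path at its long steps, we get for $y\in K_L$
$$\mathbf E_y\sum_{n<\tau^L}\mathbf 1_{\Lambda_i}(Z_n)=\sum_{k\ge0}(G_LJ_L)^kG_L\mathbf 1_{\Lambda_i}(y)\le CF(y)\frac{4^i}{\Phi_i}.$$
For $y=x+Lx_0$, the left side equals $\sum_n\mathbf P_x(Z_n+Lx_0\in\Lambda_i,\tau>n)$. Keep only the terms with $4^i\le n\le2\cdot4^i$, and apply Lemma 12 to a nonzero function supported in $\{1.1\le|z|\le1.3\}$. Letting $i\to\infty$, we obtain $V(x)\le CF(x+Lx_0)<\infty$.

In case (b), (9) shows that $f_j(y)=\mathbf P_y(T_j<\zeta)$ is at most $CF(y)/\Phi_j$ on $K_L$. Decompose at the last long step not later than $T_j$. By (29),
$$\mathbf P_y(T_j<\tau^L)\le\sum_{k\ge0}(G_LJ_L)^kf_j(y)\le CF(y)/\Phi_j.$$
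Since $\mathbf P_x(T_{j+1}<\tau)\le\mathbf P_{x+Lx_0}(T_j<\tau^L)$ for $2^j\ge L$, this proves (27). ∎

### 5.2. Necessity

**Lemma 17.** *Assume that $K$ is smooth or that (M) holds. If $V$ is finite, then $\mathcal I(U)<\infty$.*

*Proof.* Fix $x$ with $V(x)>0$, and put $B_n=\sqrt nB(3x_0,c_0)$. By Lemma 12, $\mathbf P_x(Z_n\in B_n,\tau>n)\ge c/\Phi(\sqrt n)$ for large $n$.

Let $z\in B_n$ and $\sqrt{n-1}\le r\le\sqrt n$. Then $z-2rx_0\in\Gamma$. If $X+rx_0\in K$, it follows that $\delta(z+X)\ge c_0r$ and $u(z+X)\ge u(X+rx_0)$. For large $n$, a step from $z$ with $|X|>9r$ is long and satisfies $|z+X|\asymp|X+rx_0|$. By (20),
$$JV_0(z)\ge c\,\mathbf E[U(X+rx_0);|X|>9r].$$
Insert this into (15) and note that $\int_{\sqrt{n-1}}^{\sqrt n}r\,dr=1/2$. For some $r_1$ we obtain
$$\int_{r_1}^\infty\frac r{\Phi(r)}\mathbf E[U(X+rx_0);|X|>9r]\,dr<\infty.$$
The range $r<|X|\le9r$ contributes at most $C\int_1^\infty r\,\mathbf P(|X|>r)\,dr<\infty$ to $\mathcal I(U)$. Finally, choose $r_2\ge r_1$ at which the integrand is finite. For $r\le r_1$, monotonicity along $\Gamma$ gives
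$$\mathbf EU(X+rx_0)\le C+C\mathbf E[U(X+r_2x_0);|X|>9r_2]<\infty.\qquad∎$$

## 6. Asymptotics for $\mathbf P(\tau_x>n)$

Define
$$\widehat\lambda_n^x(\cdot)=\mathbf E_x[V(Z_n);Z_n/\sqrt n\in\cdot\,,\ \tau>n].$$

**Lemma 18.** *Let $K$ be starlike and $V(x)<\infty$. Then $\widehat\lambda_n^x\to V(x)u(z)\lambda(dz)$ weakly on $K$, and $\lambda_n^x(f)\to V(x)\lambda(f)$ for $f\in C_c(K)$.*

*Proof.* For nonnegative $f\in C_c(K)$, the bound $V\ge V_0$ and (14) give
$$\widehat\lambda_n^x(f)\ge(1-o(1))\lambda_n^x(uf).\tag{30}$$
By Lemma 12, $\liminf_n\widehat\lambda_n^x(f)\ge V(x)\lambda(uf)$. Monotone approximation extends the last inequality to every continuous $f:K\to[0,1]$.

Apply it to $f$ and to $1-f$. Since $\widehat\lambda_n^x(K)=V(x)=V(x)\lambda(u)$, we conclude that $\widehat\lambda_n^x(f)\to V(x)\lambda(uf)$. Now (30) gives the upper bound matching Lemma 12. ∎

**Lemma 19.** *Let $V(x)<\infty$. Assume either (27), or that for all large $r$,*
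$$V(y)\ge c\,\Phi(r)\qquad\text{whenever }\delta(y)\ge r.\tag{31}$$
*Then $\lambda_n^x\to V(x)\lambda$ weakly on $K$.*

*Proof.* By Lemma 18 it remains to prove tightness. Under (27) put $\sigma_j=T_j$. Under (31) put $\sigma_j=\min\{n:\delta(Z_n)>2^j\}$. In both cases $\mathbf P_x(\sigma_j<\tau)\le C(x)/\Phi_j$; in the second case this follows by optional stopping of $V(Z_n)\mathbf 1\{n<\tau\}$. Lemma 8 then gives
$$\mathbf P_x(\tau>n)\le C(x)/\Phi(\sqrt n).\tag{32}$$

Let $N$ be a standard Gaussian vector. Conditioning on its component orthogonal to $x_0$, we see that $h(y+N)$ has a density bounded by $1$, for every $y$. Since $h$ is Lipschitz and homogeneous, the central limit theorem gives
$$\limsup_m\sup_y\mathbf P\bigl(0<h(y+S(m))\le\varepsilon\sqrt m\bigr)\le\varepsilon.$$
The Markov property at time $\lfloor n/2\rfloor$ and (32) now yield $\limsup_n\lambda_n^x(\delta\le\varepsilon)\le C(x)\varepsilon$.

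It remains to exclude an escape of mass to infinity. Under (27), $\limsup_n\lambda_n^x(|z|>M)\le C(x)M^{-p}$. Under (31), for large $n$,
$$\lambda_n^x(\delta>\varepsilon,\ |z|>M)\le C\varepsilon^{-p}\,\widehat\lambda_n^x(|z|>M).$$
By Lemma 18, the right side vanishes as $n\to\infty$ and then $M\to\infty$. ∎

**Proof of Theorem 1.** Harmonicity, positivity and the dichotomy were proved in Section 3. If $V(x)=\infty$, then (2) follows from Lemma 12. If $V(x)<\infty$, then (2) and (3) follow from Lemma 19, whose assumption we now check.

- *$K$ is convex.* If $\delta(y)\ge r$, then $y-rx_0/2\in K$. Lemma 13(b) and (14) give $V(y)\ge V(rx_0/2)\ge c\Phi(r)$, which is (31).
- *$K$ is smooth and $p\ge2$.* By (20), $V(y)\ge c\,\delta(y)\Phi(|y|)/|y|$ for $\delta(y)\geq R_0$. This implies (31), because $\Phi(t)/t$ is regularly varying with positive index.
- *$K$ is starlike and $p<2$.* By Karamata's theorem, $\Phi(t)\int_1^tr\,dr/\Phi(r)\le Ct^2$. So $\mathcal I(U_*)\le C\mathbf E|X|^2$, and Lemma 16 gives (27).

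We prove (4) for any starlike cone. Since $\lambda_n^x(u)=\ell(\sqrt n)\mathbf E_x[u(Z_n);\tau>n]$, we have to show that $\lambda_n^x(u)\to V(x)$. Lemma 12 gives the lower bound, which settles the infinite case.

Let $V$ be finite and put $z=R_0x_0/c_0$. By (20), $u(y)\le u(y+z)\le CV(y+z)$ on $K$. Hence, for compact $D\subset K$,
$$\mathbf E_x[u(Z_n);\tau>n,\ (Z_n+z)/\sqrt n\notin D]\le C\,\widehat\lambda_n^{x+z}(K\setminus D).$$
By the first part of Lemma 18, the upper limit of the right side is arbitrarily small for a suitable $D$. By the second part, the upper limit of the remaining contribution to $\lambda_n^x(u)$ is at most $V(x)$. ∎

**Proof of Theorem 5(a) and of sufficiency in 5(b).** The first statement follows from Lemmas 16 and 19 as above. The case $p<2$ has just been treated. Since $X+rx_0\in K$ forces $r\ge\operatorname{dist}(X,K)$, under (M) we have
$$\mathcal I(U_*)\le C\,\mathbf E\left[|X|^p\int_{1\vee\operatorname{dist}(X,K)}^{|X|}r^{1-p}\,dr;\ |X|>1\right].$$
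This gives the rest of (a), and also (b) for $p\le2$. If (M) holds and $u\ge c\delta^p$, then (20) implies (31), and the proof of Theorem 1 applies. ∎

**Proof of Theorem 2.** If (B) holds and $p\ge2$, then (25) gives $u\ge c\delta^p$. So under (B) and (M) the conclusions of Theorem 1 follow from Theorem 5(b). The criterion is the content of Lemmas 16(a) and 17. ∎

**Proof of Corollary 3.** By Theorem 5(a) we may assume $p>2$. The range $r\ge|X|/2$ contributes at most $C\mathbf E|X|^2$ to $\mathcal I(U)$. Since $u\asymp|x|^{p-1}h^+$, we have $\mathcal I(U)<\infty$ if and only if
$$\mathbf E\left[|X|^{p-1}\int_1^{|X|/2}r^{1-p}(h(X)+r)^+dr;\ |X|\ge4\right]<\infty.$$
The inner integral lies between $ch(X)^+$ and $Ch(X)^++\int_1^{|X|}r^{2-p}dr$. For $p\le3$, the last term contributes $O(|X|^2\log|X|)$. The condition is then $\mathbf Eu(X)<\infty$.

For $p>3$, extending the inner integral to infinity changes the random variable by $O(|X|^2)$. It remains to note that
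$$\int_1^\infty r^{1-p}(h+r)^+dr\asymp h^++(1+h^-)^{3-p},\qquad h(X)^-\asymp\operatorname{dist}(X,K).\qquad∎$$

## 7. Counterexamples in cones with edges

**Lemma 20.** *Let $K$ be starlike with $p>2$, and put $a=\min(\theta,(p-2)/2)$. If $\mathbf E|X|^{p-a}<\infty$ and $\mathbf Eu(X)<\infty$, then $V$ is finite.*

*Proof.* As $p-a\ge2+a$, condition (M) holds and $\varepsilon_j\le C2^{-aj}$. By (11), $V_0(y)\le Cu(y)+C(1+|y|)^{p-a}$. By (5), $u$ is $a$-Hölder on bounded sets, so $u(z+X)\le u(X)+C|z|^a|X|^{p-a}$ for $|X|>|z|$. Therefore $JV_0\le Cf$, where $f(z)=(1+|z|)^a$.

Since $2+a<p$, Lemma 7 and (26) give $G_0f(y)\le C(1+|y|)^{2+a}$. Hence $JG_0f\le C$. The finite function $W=V_0+MG_0f$ satisfies
$$PW-W=JV_0+MJG_0f-Mf\le(C-M)f+CM.$$
For large $M$ this is negative outside a bounded set. So $W(\cdot+Lx_0)$ is superharmonic on $K$ for large $L$, and Lemma 13(a) applies. ∎

Below we prescribe only a sequence of atoms $y_k$ with masses $\pi_k$ such that $\sum_k\pi_k(1+|y_k|^2)<\infty$. After finitely many atoms are discarded, one can add a compactly supported measure to obtain a centred probability law with identity covariance.

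**Proof of necessity in Theorem 5(b).** Let $p>2$ and $\inf_Ku/\delta^p=0$. Choose $z_k\in K$ with $\delta(z_k)=1$ and $u(z_k)\le4^{-k}$. Put mass $\pi_k=2^kr_k^{-p}$ at $r_kz_k$, where $r_k$ grows so fast that $\sum_k\pi_k|r_kz_k|^{p-a}<\infty$. Then $\sum_k\pi_ku(r_kz_k)<\infty$, and $V$ is finite by Lemma 20.

On the other hand, for large $k$, Donsker's theorem gives
$$\mathbf P(\tau_x>r_k^2)\ge\pi_k\,\mathbf P\Bigl(\max_{n\le r_k^2}|S(n)|<r_k/2\Bigr)\ge c\,2^kr_k^{-p}.$$
Thus $n^{p/2}\mathbf P(\tau_x>n)$ is unbounded, and (2) fails. ∎

**Proof of Theorem 6.** Write $q=2+3b$, and choose $\varepsilon>0$ with $(2+2b)\varepsilon<a$. Fix $t>0$ so small that $e=tx_0-z_0\notin\overline K$. Let $R$ run through the large powers of $2$.

The first law has mass $R^{-p+(2+2b)\varepsilon}$ at $y_R=Rz_0+R^{1-\varepsilon}x_0$. Since $u(y_R)\le CR^{p-(2+3b)\varepsilon}$, it satisfies the assumptions of Lemma 20, and $V$ is finite.

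The second law has mass $R^{-2-b\varepsilon}$ at $Re$. It satisfies (M), and $\operatorname{dist}(Re,K)\asymp R$. So $V$ is finite by Theorem 5(a).

Consider the average of the two laws, and start from any $x\in K$. If the first step is $y_R$, the walk is at distance at least $c_0R^{1-\varepsilon}$ from $\partial K$. For $2\le n\le R^{2-2\varepsilon}$, consider the event that it then stays within distance $c_0R^{1-\varepsilon}/2$ of $x+y_R$ up to time $n-1$, and that $X(n)=Re$. For large $R$ these events are disjoint. By Donsker's theorem, each has conditional probability at least $cR^{-2-b\varepsilon}$.

On each of them $Z_n=tRx_0+o(R)$, so $V(Z_n)\ge cR^p$ by (14). Optional stopping gives
$$V(x)\ge c\,R^{-p+(2+2b)\varepsilon}\,R^{2-2\varepsilon}\,R^{-2-b\varepsilon}\,R^p=cR^{b\varepsilon}.$$
Letting $R\to\infty$, we conclude that $V(x)=\infty$. ∎

## References

[1] R. Bañuelos and R. G. Smits, Brownian motion in cones. *Probab. Theory Related Fields* **108** (1997), 299–319.

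[2] L. Caffarelli and S. Salsa, *A Geometric Approach to Free Boundary Problems*. Amer. Math. Soc., 2005.

[3] D. Denisov, W. FitzGerald and K. Zhang, Random walks in Weyl chambers. arXiv:2510.22808.

[4] D. Denisov and V. Wachtel, Conditional limit theorems for ordered random walks. *Electron. J. Probab.* **15** (2010), 292–322.

[5] D. Denisov and V. Wachtel, Random walks in cones. *Ann. Probab.* **43** (2015), 992–1044.

[6] D. Denisov and V. Wachtel, Alternative constructions of a harmonic function for a random walk in a cone. *Electron. J. Probab.* **24** (2019); arXiv:1805.01437.

[7] D. Denisov and V. Wachtel, Random walks in cones revisited. *Ann. Inst. Henri Poincaré Probab. Stat.* **60** (2024); arXiv:2112.10244.

[8] D. Denisov and K. Zhang, Markov chains in the domain of attraction of Brownian motion in cones. arXiv:2309.16311.

[9] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*. Springer, 2001.

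[10] D. S. Jerison and C. E. Kenig, Boundary behavior of harmonic functions in non-tangentially accessible domains. *Adv. Math.* **46** (1982), 80–147.

[11] W. König and P. Schmid, Random walks conditioned to stay in Weyl chambers of type C and D. *Electron. Commun. Probab.* **15** (2010), 286–296.

[12] N. Th. Varopoulos, Potential theory in conical domains. *Math. Proc. Cambridge Philos. Soc.* **125** (1999), 335–384.

[13] K.-O. Widman, Inequalities for the Green function and boundary continuity of the gradient of solutions of elliptic differential equations. *Math. Scand.* **21** (1967), 17–37.
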